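\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\sfa}{\mathsf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Absence of Ground States in the Spin Boson Model]
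{A Short Proof of the Absence of Ground States\\ in the Strongly Coupled Spin Boson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Betz, Hinrichs, Kraft and Polzer showed that the infrared-divergent spin boson model has no ground state when the coupling is large.
We give a short and self-contained proof of their theorem, with an explicit bound on the critical coupling.
The main step is to cut each path of the associated continuum Ising model where its integrated spin is extremal.
The interaction across such a cut is never positive.
This bounds the end-to-end correlation from below in terms of partition functions, and Griffiths' inequality bounds those in terms of the same correlation.
Long range order follows by continuity.
No discretization, percolation theory or multiscale analysis is needed.
\end{abstract}

\maketitle

\section{Introduction}

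A quantum system coupled to a massless field can bind infinitely many soft bosons at finite cost in energy.
Its Hamiltonian may then have no ground state in Fock space, as happens in the infrared-divergent Nelson model \cite{LMS02}.
In the spin boson model, a two-level system coupled linearly to the field, the answer depends on the size of the coupling constant $\lambda$.

For small $|\lambda|$ a ground state survives the infrared divergence.
This is due to Hasler and Herbst \cite{HH11}, with further proofs in \cite{BBKM17} and \cite{HHS21,HHS22a,HHS22b}.
For large $|\lambda|$, Spohn \cite{Spo89} established symmetry breaking for zero temperature limits of KMS states.
The corresponding spectral statement, that the Hamiltonian has no ground state, is the main theorem of Betz, Hinrichs, Kraft and Polzer \cite{BHKP25}.

Their proof reduces the theorem to long range order in a continuum Ising model on the half-line, whose interaction is at least of inverse-square size.
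Following \cite{Spo89}, they discretize this model, pass to its FK representation, compare with independent percolation, return to the continuum, and coarse-grain to a site-bond model.
They then apply the theorem of Newman and Schulman \cite{NS86} and the uniqueness of the infinite cluster \cite{AKN87}, and fold the line onto the half-line.
The essential difficulty lies in \cite{NS86}.
Indeed, the earlier proofs of order at inverse-square decay that we know of all rest on a multiscale construction.
This applies to the contours of Fr\"ohlich and Spencer \cite{FS82}, to the block renormalizations of \cite{NS86,IN88}, to the short version of the latter by Duminil-Copin, Garban and Tassion \cite{DGT24}, and to its recent extension to irregular couplings \cite{WLCY26}.

\smallskip
In this article we replace all of these steps by two inequalities in finite volume.
Let $\lambda^2g$ be the Ising interaction, $Z_T$ the partition function on $[0,T]$ with free boundary conditions, and $u(T)$ the correlation of the two end spins.
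We show that
\begin{equation}\label{eq:two}
 \log\frac{Z_{a+b}}{Z_aZ_b}\ge\lambda^2\int_0^a\!\!\int_0^b g(s+t)\,u(s+t)\dd t\dd s,
 \qquad
 1-u(T)\le 2\int_0^T\frac{Z_aZ_{T-a}}{Z_T}\dd a .
\end{equation}
The first says that cutting an ordered system is expensive.
The second says that the end spins can only disagree by paying for a cut.
If $g(t)\ge C(1+t)^{-2}$ and $\lambda^2C$ is large, the two together prevent $u$ from ever reaching the value $1/2$.
The first then gives $Z_{2T}/Z_T^2\to\infty$, which is incompatible with a ground state.
The argument also yields an explicit bound on the critical coupling, which was asked for in \cite{BHKP25}.
Apart from textbook facts on Fock space, semigroups and Poisson processes, everything we use is proved below.

\smallskip
Several ingredients are not new.
The Ising representation goes back to \cite{EL74,SD85}; for the Feynman--Kac formula see \cite{HHL14,HHS22b}.
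The strategy of estimating $Z_{2T}/Z_T^2$ from below by Ising correlations is that of \cite{BHKP25}, and the first inequality in \eqref{eq:two} is a variant of their estimate; see \cite{HP25} for more on such ratios.
We prove Griffiths' inequality by Ginibre's duplication method \cite{Gin70}.
Weighing the logarithmic cost of a domain wall against the number of its positions is Thouless' idea \cite{Tho69}, and a sum over such positions also appears in the renormalization step of \cite{DGT24}.
Splitting a path at its maximum is a classical device for random walks \cite{Spi56} and self-avoiding walks \cite{HW62}.
Finally, Bhattacharya \cite{Bha26} uses the cumulative magnetization, and exponential averages on both sides of a cut, to determine the jump of the magnetization; that work relies on the ordering criterion of \cite{IN88}.
Our contribution is the second inequality in \eqref{eq:two}, which we have not found in the literature, and the observation that the two inequalities close.

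\subsection*{Structure of the Article}
Section~\ref{sec:SB} introduces the model and states the results.
Section~\ref{sec:Ising} passes to the Ising model and proves the first inequality in \eqref{eq:two}.
Section~\ref{sec:LRO} proves the second one and concludes.

\section{The Spin Boson Model and its Ground States}\label{sec:SB}

\subsection{Fock Space and Exponential Vectors}
Let $\cF$ be the bosonic Fock space over $L^2(\R^d)$, with vacuum $\Omega$ and with annihilation and creation operators $\sfa(h)$, $\sfa^*(h)$.
The field operator $\varphi(h)$ is the closure of $\sfa(h)+\sfa^*(h)$.
For a multiplication operator $\omega\ge0$, we write $\dG(\omega)$ for its second quantization.
Inner products are linear in the second argument.

We recall the standard properties of the exponential vectors $\eps(f)=\bigoplus_{n\ge0}f^{\otimes n}/\sqrt{n!}$, see \cite{Par92,Ara18}.
They form a total set as $f$ ranges over any dense subspace.
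The map $f\mapsto\eps(f)$ is continuously differentiable, with derivative $\sfa^*(h)\eps(f)$ in the direction $h$.
Moreover,
\begin{equation}\label{eq:expvec}
 \ip{\eps(h)}{\eps(f)}=\e^{\ip hf},\qquad
 \sfa(h)\eps(f)=\ip hf\,\eps(f),\qquad
 \dG(\omega)\eps(f)=\sfa^*(\omega f)\eps(f),
\end{equation}
where the last identity holds for $f\in\cD(\omega)$.

\subsection{The Hamiltonian}
The following assumption is in force throughout.
\begin{hyp}\label{hyp}
The function $\omega:\R^d\to[0,\infty)$ is measurable and positive almost everywhere, and both $v$ and $\omega^{-1/2}v$ belong to $L^2(\R^d)$.
\end{hyp}
It makes $\varphi(v)$ infinitesimally bounded with respect to $\dG(\omega)$.
Hence, for $\lambda\in\R$, the operator
\begin{equation*}
 H_\lambda=\begin{pmatrix}2&0\\0&0\end{pmatrix}\otimes 1+1\otimes\dG(\omega)
 +\lambda\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\varphi(v)
\end{equation*}
on $\C^2\otimes\cF$ is selfadjoint on the domain of $1\otimes\dG(\omega)$ and bounded from below.
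The infrared behaviour of the model is encoded in the bounded continuous function
\begin{equation}\label{eq:g}
 g(t)=\int_{\R^d}|v(k)|^2\,\e^{-t\omega(k)}\dd k,\qquad t\ge0 .
\end{equation}

\subsection{Absence of Ground States}
A \emph{ground state} is an eigenvector of $H_\lambda$ with eigenvalue $E_\lambda=\inf\sigma(H_\lambda)$.
Our main result is proved at the end of Section~\ref{sec:LRO}.

\begin{thm}\label{thm:main}
Suppose that $g(t)\ge C(1+t)^{-2}$ for some $C>0$ and all $t>0$.
Then $H_\lambda$ has no ground state for $|\lambda|\ge13/\sqrt C$.
\end{thm}

In \cite{BHKP25} the result is phrased in terms of a critical coupling, whose existence is Theorem~2.1 there.
We include a proof of this fact at the end of Section~\ref{sec:Ising}, although Theorem~\ref{thm:main} does not depend on it.

\begin{prop}\label{prop:threshold}
There is $\lambda_0\in[0,\infty]$ such that a ground state exists if $|\lambda|<\lambda_0$ and does not exist if $|\lambda|>\lambda_0$.
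\end{prop}

The main theorem of \cite{BHKP25}, Theorem~2.4, assumes $g(t)\ge C(1+t^2)^{-1}$ and concludes that $\lambda_0<\infty$.
Since $(1+t^2)^{-1}\ge(1+t)^{-2}$, Theorem~\ref{thm:main} contains it, and gives $\lambda_0\le13/\sqrt C$.
The assumption of \cite{BHKP25} that $\omega$ is even is not needed.

\begin{ex}\label{ex}
For $d=3$, $\omega(k)=|k|$ and $v(k)=|k|^{-1/2}\e^{-|k|/2}$, one has $g(t)=4\pi(1+t)^{-2}$.
Thus $\lambda_0\le 13/\sqrt{4\pi}<3.7$.
We have not tried to optimize the constant.
\end{ex}

\section{From the Spin Boson Model to a Continuum Ising Model}\label{sec:Ising}

Let $\eta$ be a Poisson process of rate one on $(0,\infty)$.
Let $(X_t)_{t\ge0}$ be the right-continuous process that starts from an independent uniform sign $X_0\in\{\pm1\}$ and changes sign at the points of $\eta$.
It is stationary, and we write $\PP$ and $\E$ for its law and expectation.
For $0\le a\le b$ and $T\ge0$, set
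\begin{equation*}
 U_{a,b}=\lambda^2\iint_{a<s<t<b}g(t-s)X_sX_t\dd s\dd t,\qquad
 Z_T=\E\big[\e^{U_{0,T}}\big],\qquad
 \mathrm d\PP_T=Z_T^{-1}\e^{U_{0,T}}\dd\PP .
\end{equation*}
The measure $\PP_T$, with expectation $\E_T$, is the continuum Ising model on $[0,T]$.
Its end-to-end correlation is
\begin{equation*}
 u(T)=\E_T[X_0X_T].
\end{equation*}
The product $X_sX_t$ depends only on the parity of the number of jumps in $(s,t]$.
So $U_{a,b}$ is a function of $\eta\cap(a,b)$, and has the same law as $U_{0,b-a}$.

Let $\Omega_\downarrow=(0,1)\otimes\Omega$.
Part (i) of the next lemma is the known Feynman--Kac formula.
Part (ii) comes out of the same computation and takes the place of the usual Perron--Frobenius argument.

\begin{lem}\label{lem:FK}
\textup{(i)} For all $T\ge0$ we have $\ip{\Omega_\downarrow}{\e^{-TH_\lambda}\Omega_\downarrow}=Z_T$.

\textup{(ii)} For every $\Psi$ in a total subset of $\C^2\otimes\cF$, there is $c_\Psi<\infty$ such that $\ip{\Psi}{\e^{-TH_\lambda}\Psi}\le c_\Psi Z_T$ for all $T\ge0$.
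\end{lem}

\begin{proof}
For $x=\pm1$ let $e_x=2^{-1/2}(x,1)\in\C^2$ and $K_x=\dG(\omega)+\lambda x\varphi(v)$.
Then
\[
 H_\lambda(e_x\otimes\xi)=e_x\otimes(K_x+1)\xi-e_{-x}\otimes\xi .
\]
Expand $\e^{-TH_\lambda}$ into its Dyson series with respect to the last, bounded, term.
The $n$-th term is an integral over $0<t_1<\dots<t_n<T$ against $\e^{-T}\dd t_1\cdots\mathrm dt_n$.
This is the law of $\eta\cap(0,T)=\{t_1,\dots,t_n\}$ on the event that there are $n$ points.
Therefore
\begin{equation}\label{eq:dyson}
 \e^{-TH_\lambda}(e_x\otimes\xi)=\E\big[e_{X_T}\otimes V_T\xi\,\big|\,X_0=x\big],\qquad
 V_T=\e^{-(T-t_n)K_{X_{t_n}}}\cdots\e^{-(t_2-t_1)K_{X_{t_1}}}\e^{-t_1K_{X_0}} .
\end{equation}

Fix a path $X$ and $f\in\cD(\omega)\cap\cD(\omega^{-1/2})$, and put
\[
 f_t=\e^{-t\omega}f-\lambda\int_0^tX_s\,\e^{-(t-s)\omega}v\dd s,\qquad
 \gamma_t=-\lambda\int_0^tX_s\ip v{f_s}\dd s .
\]
As $X$ is piecewise constant, $f_t\in\cD(\omega)$, and $\dot f_t=-\omega f_t-\lambda X_tv$ between jumps.
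By \eqref{eq:expvec}, the vector $\xi_t=\e^{\gamma_t}\eps(f_t)$ satisfies
$\dot\xi_t=(\dot\gamma_t+\sfa^*(\dot f_t))\xi_t=-K_{X_t}\xi_t$ between jumps.
It is continuous in $t$, so $V_T\eps(f)=\xi_T$.
Inserting the definitions, we get $\ip{\eps(f)}{V_T\eps(f)}=\e^{\gamma_T+\ip f{f_T}}=\e^{U_{0,T}+R}$ with
\[
 R=\ip f{\e^{-T\omega}f}-\lambda\int_0^TX_t\big(\ip v{\e^{-t\omega}f}+\ip f{\e^{-(T-t)\omega}v}\big)\dd t .
\]
If $f=0$, then $R=0$.
Since $\Omega_\downarrow=2^{-1/2}(e_1+e_{-1})\otimes\eps(0)$, equation \eqref{eq:dyson} gives (i).
In general,
\[
 |R|\le r_f:=\|f\|^2+2|\lambda|\,\|\omega^{-1/2}f\|\,\|\omega^{-1/2}v\|,
\]
and $U_{0,T}$ is independent of $X_0$.
So \eqref{eq:dyson} gives (ii) for the vectors $\Psi=e_x\otimes\eps(f)$, with $c_\Psi=\e^{r_f}$.
These vectors form a total set.
\end{proof}

We need one correlation inequality, Griffiths' monotonicity in the volume.
It can be proved directly in the continuum.

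\begin{lem}\label{lem:griffiths}
For $0\le a\le p\le q\le b\le T$,
\[
 \E_T[X_pX_q]\ge\E_{b-a}[X_{p-a}X_{q-a}]\ge0 .
\]
\end{lem}

\begin{proof}
For a bounded measurable function $J$ on $\{0<s<t<T\}$, let $\langle\,\cdot\,\rangle_J$ be the expectation obtained by weighting $\PP$ with $\exp(\iint J(s,t)X_sX_t\dd s\dd t)$ and normalizing.
We claim that
\begin{equation}\label{eq:griffiths}
 \langle X_pX_q\rangle_J\ge\langle X_pX_q\rangle_{J'}\qquad\text{whenever }J\ge J'\ge0 .
\end{equation}
Let $X'$ be an independent copy of $X$, and let $Y=XX'$.
Since $X'=XY$, the difference of the two sides of \eqref{eq:griffiths} is a positive multiple of
\begin{equation}\label{eq:ginibre}
 \E\Big[(1-Y_pY_q)\,X_pX_q\exp\Big(\iint\big(J(s,t)+J'(s,t)Y_sY_t\big)X_sX_t\dd s\dd t\Big)\Big].
\end{equation}
The jumps of $Y$ are the superposition of those of $X$ and $X'$.
Given $Y$, the sign $X_0$ is uniform and each jump of $Y$ belongs to $X$ with probability $1/2$, all independently.
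Thus, given $Y$, the path $X$ takes independent uniform signs on the intervals between the jumps of $Y$.
In particular, every moment $\E[X_{s_1}\cdots X_{s_n}\,|\,Y]$ equals $0$ or $1$.
Since $1-Y_pY_q\ge0$ and $J+J'Y_sY_t\ge0$, expanding the exponential shows that \eqref{eq:ginibre} is nonnegative.

Now apply \eqref{eq:griffiths} to the three kernels $\lambda^2g(t-s)\ge\lambda^2g(t-s)\mathbf 1_{\{a<s<t<b\}}\ge0$.
Stationarity and $\E[X_pX_q]=\e^{-2(q-p)}\geq 0$ give the statement.
\end{proof}

This yields the first inequality in \eqref{eq:two}.

\begin{lem}\label{lem:cost}
For all $a,b\ge0$,
\[
 \log\frac{Z_{a+b}}{Z_aZ_b}\ge\lambda^2\int_0^a\!\!\int_0^bg(s+t)\,u(s+t)\dd t\dd s .
\]
\end{lem}

\begin{proof}
For each path, $T\mapsto U_{0,T}$ is locally Lipschitz, with derivative $\lambda^2\int_0^Tg(r)X_{T-r}X_T\dd r$ almost everywhere.
Hence
\[
 \log Z_T=\int_0^TD(s)\dd s,\qquad D(s)=\lambda^2\int_0^sg(r)\,\E_s[X_{s-r}X_s]\dd r .
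\]
By Lemma~\ref{lem:griffiths}, $\E_s[X_{s-r}X_s]$ is nondecreasing in $s\ge r$, and it equals $u(r)$ at $s=r$.
So
\[
 D(s+b)-D(s)\ge\lambda^2\int_s^{s+b}g(r)u(r)\dd r ,
\]
and it remains to integrate over $s\in[0,a]$.
\end{proof}

Let $P_\lambda$ be the orthogonal projection onto $\ker(H_\lambda-E_\lambda)$, and let $\rho(\lambda)=\|P_\lambda\Omega_\downarrow\|^2$ be the vacuum overlap.

\begin{cor}\label{cor:absence}
A ground state exists if and only if $\rho(\lambda)>0$. In that case,
\[
 \lambda^2\int_0^\infty t\,g(t)\,u(t)\dd t\le-\log\rho(\lambda)<\infty .
\]
\end{cor}

\begin{proof}
By the spectral theorem, $\e^{-T(H_\lambda-E_\lambda)}\to P_\lambda$ strongly as $T\to\infty$.
So Lemma~\ref{lem:FK} gives
\begin{equation}\label{eq:rho}
 \rho(\lambda)=\lim_{T\to\infty}\e^{TE_\lambda}Z_T ,
\end{equation}
as well as $\|P_\lambda\Psi\|^2\le c_\Psi\rho(\lambda)$ on a total set.
Thus $P_\lambda\ne0$ if and only if $\rho(\lambda)>0$.
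In that case \eqref{eq:rho} implies $Z_{2T}/Z_T^2\to1/\rho(\lambda)$.
Now let $a=b\to\infty$ in Lemma~\ref{lem:cost}, using $u\ge0$ and monotone convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:threshold}}]
Let $E'$ be the bottom of the support of the spectral measure of $\Omega_\downarrow$.
By Lemma~\ref{lem:FK}(i), $Z_T\le\e^{-TE'}$ and $T^{-1}\log Z_T\to-E'$.
By Lemma~\ref{lem:FK}(ii), the spectral measures of a total set of vectors are supported in $[E',\infty)$, so $E'=E_\lambda$.
Hence, for $T>0$,
\[
 \log\big(\e^{TE_\lambda}Z_T\big)=-\lim_{n\to\infty}\frac1n\log\frac{Z_{nT}}{Z_T^n}.
\]
The derivative of $\log(Z_{nT}/Z_T^n)$ with respect to $\lambda^2$ is
\[
 \iint_{0<s<t<nT}g(t-s)\,\E_{nT}[X_sX_t]\dd s\dd t-n\iint_{0<s<t<T}g(t-s)\,\E_T[X_sX_t]\dd s\dd t .
\]
It is nonnegative by Lemma~\ref{lem:griffiths}: drop the pairs $s,t$ that lie in different blocks $[jT,(j+1)T]$, and compare each block with $[0,T]$.
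By \eqref{eq:rho}, $\rho$ is therefore a nonincreasing function of $|\lambda|$.
In view of Corollary~\ref{cor:absence}, we can take $\lambda_0=\sup\{|\lambda|:\rho(\lambda)>0\}$.
\end{proof}

\section{Long Range Order by Cutting at the Maximum}\label{sec:LRO}

By Corollary~\ref{cor:absence}, it remains to bound $u$ away from zero.

\begin{thm}\label{thm:LRO}
If $g(t)\ge C(1+t)^{-2}$ for all $t>0$ and $\lambda^2C>162$, then $u(T)>1/2$ for all $T\ge0$.
\end{thm}

The key is the second inequality in \eqref{eq:two}.
It holds for every $\lambda$ and every $g$ of the form \eqref{eq:g}.

\begin{lem}\label{lem:cut}
For all $T>0$,
\[
 \frac{1-u(T)}2=\PP_T(X_0\ne X_T)\le\int_0^T\frac{Z_aZ_{T-a}}{Z_T}\dd a .
\]
\end{lem}

\begin{proof}
Fix a path with $X_0\ne X_T$ that does not jump at $T$.
We claim that it has a jump time $a\in(0,T)$ with
\begin{equation}\label{eq:goodcut}
 U_{0,T}\le U_{0,a}+U_{a,T}.
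\end{equation}
By symmetry we may assume $X_0=1$ and $X_T=-1$.
The integrated spin $S(t)=\int_0^tX_s\dd s$ increases near $0$ and decreases near $T$.
So its maximum over $[0,T]$ is attained at some $a\in(0,T)$, and $a$ is a jump time because $S$ has slopes $\pm1$.
By \eqref{eq:g}, the interaction across $a$ is
\[
 U_{0,T}-U_{0,a}-U_{a,T}=\lambda^2\int_{\R^d}|v(k)|^2A(\omega(k))\,B(\omega(k))\dd k ,
\]
where, for $w\ge0$, integration by parts gives
\begin{align*}
 A(w)&:=\int_0^a\e^{-w(a-s)}X_s\dd s
 =\e^{-wa}\big(S(a)-S(0)\big)+w\int_0^a\e^{-w(a-s)}\big(S(a)-S(s)\big)\dd s\ \ge0,\\
 B(w)&:=\int_a^T\e^{-w(t-a)}X_t\dd t
 =\e^{-w(T-a)}\big(S(T)-S(a)\big)+w\int_a^T\e^{-w(t-a)}\big(S(t)-S(a)\big)\dd t\ \le0 .
\end{align*}
This proves \eqref{eq:goodcut}. Consequently, almost surely,
\[
 \mathbf 1_{\{X_0\ne X_T\}}\,\e^{U_{0,T}}\le\sum_{a\in\eta\cap(0,T)}\e^{U_{0,a}}\e^{U_{a,T}} .
\]
We take expectations with Mecke's formula \cite[Thm.~4.1]{LP17}, which states that
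\[
 \E\sum_{a\in\eta\cap(0,T)}F(a,\eta)=\int_0^T\E\,F(a,\eta\cup\{a\})\dd a
\]
for measurable $F\ge0$.
The variables $U_{0,a}$ and $U_{a,T}$ are functions of $\eta\cap(0,a)$ and $\eta\cap(a,T)$, respectively.
They are therefore independent, and unchanged when the point $a$ is added.
Hence $Z_T\,\PP_T(X_0\ne X_T)\le\int_0^TZ_aZ_{T-a}\dd a$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:LRO}}]
We have $u(0)=1$.
Moreover, $u$ is continuous by dominated convergence, since a fixed time is almost surely not a jump time.
If the statement fails, there is thus a $T>0$ with $u(T)=1/2$ and $u\ge1/2$ on $[0,T]$.
Let $p=\lambda^2C/2>81$.
For $a,b\ge0$ with $a+b=T$, Lemma~\ref{lem:cost} gives
\[
 \log\frac{Z_T}{Z_aZ_b}\ge p\int_0^a\!\!\int_0^b\frac{\mathrm dt\dd s}{(1+s+t)^2}=p\log\Big(1+\frac{ab}{1+T}\Big).
\]
Inserting this into Lemma~\ref{lem:cut}, we obtain
\[
 \frac14\le\int_0^T\Big(1+\frac{a(T-a)}{1+T}\Big)^{-p}\dd a .
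\]
The integrand is at most one, so $T\ge1/4$.
For $a\le T/2$ it follows that $\frac{T-a}{1+T}\ge\frac{T}{2(1+T)}\ge\frac1{10}$.
By the symmetry $a\leftrightarrow T-a$,
\[
 \frac14\le2\int_0^\infty\Big(1+\frac a{10}\Big)^{-p}\dd a=\frac{20}{p-1}<\frac14 ,
\]
a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
If $|\lambda|\ge13/\sqrt C$, then $\lambda^2C\ge169$, and Theorem~\ref{thm:LRO} gives
\[
 \int_0^\infty t\,g(t)\,u(t)\dd t\ge\frac C2\int_0^\infty\frac{t\dd t}{(1+t)^2}=\infty .
\]
By Corollary~\ref{cor:absence}, $H_\lambda$ has no ground state.
\end{proof}

\begin{rem}
The representation \eqref{eq:g} was used in Lemma~\ref{lem:cut}, but it is no restriction for long range order.
By Example~\ref{ex}, the kernel $C(1+t)^{-2}$ is of this form.
So \eqref{eq:griffiths} and Theorem~\ref{thm:LRO} show that $\E_T[X_sX_t]>1/2$ for all $s,t\in[0,T]$, for any continuous interaction $g(t)\ge C(1+t)^{-2}$, as soon as $\lambda^2C>162$.
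This recovers \cite[Thm.~4.1]{BHKP25} in its full generality.
\end{rem}

\end{document}
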